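\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\frakg}{\mathfrak{g}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A Short Proof of Gaussian Fluctuations for Semilinear Equations with Random Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bal and Jing proved that, for a semilinear elliptic equation with a rapidly oscillating mixing potential in dimension $d=2,3$, the homogenization error has size $\eps^{d/2}$ and, once rescaled, has a Gaussian limit in $L^2$. We give a short self-contained proof. The homogenized solution plus the corrector solves the random equation up to a residual, which is the corrector times a bounded and weakly vanishing function. Compactness makes this residual negligible in $H^{-1}$, and monotonicity transfers the estimate to the solution. The argument needs no fourth order moment estimate, no pointwise bound on Green's functions and no $L^\infty$ bound on the random solution. It also works under a weaker mixing condition.
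\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and overview}
Let $D\subset\R^d$, $d=2,3$, be a bounded domain with $C^2$ boundary, and let $g\in L^2(D)$. We consider the Dirichlet problem
\begin{equation}\label{e.rpde}
-\Delta u^\eps+q_\eps(x,\om)u^\eps+f(u^\eps)=g\quad\text{in }D,\qquad u^\eps=0\quad\text{on }\partial D,
\end{equation}
where $q_\eps(x,\om)=q(x/\eps,\om)$ and $q$ is a bounded stationary random field with mean $\ol q$. As $\eps\to0$, the solution approaches that of
\begin{equation}\label{e.hpde}
-\Delta u+\ol q u+f(u)=g\quad\text{in }D,\qquad u=0\quad\text{on }\partial D.
\end{equation}
The main theorem of Bal and Jing \cite{BJ16} says that, for a sufficiently mixing potential, $\eps^{-d/2}(u^\eps-u)$ converges in distribution in $L^2(D)$ to an explicit Gaussian field. Our purpose is to prove that theorem, and the error estimate that accompanies it, by a simpler method.

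Figari, Orlandi and Papanicolaou \cite{FOP82} proved a Gaussian approximation for a linear equation with a Poisson potential and indicated the answer for nonlinear equations. The linear theory was developed by Bal \cite{Bal08} for mixing potentials, by Bal, Garnier, Gu and Jing \cite{BGGJ12} for long range correlations, and by Jing \cite{Jing16} in the presence of periodic diffusion coefficients. Semilinear parabolic equations with large potentials, which call for quite different tools, are treated in \cite{HP21}.

The proof in \cite{BJ16} is the only earlier one that we know. It iterates the integral equation for $u^\eps-u$ and obtains an expansion with five terms. The three linear terms are handled by results of \cite{Bal08,Jing16}, which rest on fourth order moments of the potential and on pointwise bounds for the Green's function and its gradient. The two nonlinear terms require an $L^\infty$ bound on $u^\eps$, obtained by a bootstrap. Tightness is proved by estimates in fractional Sobolev spaces.

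We do not expand $u^\eps$. Let $\nu_\eps=q_\eps-\ol q$, let $\cG_u$ be the inverse of the linearized operator $\cL_u=-\Delta+\ol q+f'(u)$ with Dirichlet conditions, and take the same corrector as in \cite{FOP82,BJ16}:
\begin{equation}\label{e.chi}
\chi^\eps=-\cG_u(\nu_\eps u).
\end{equation}
When $u+\chi^\eps$ is inserted into \eqref{e.rpde}, the residual is a single product $b_\eps\chi^\eps$, where $b_\eps=\nu_\eps+O(|\chi^\eps|)$. Since the equation is strongly monotone,
\begin{equation}\label{e.idea}
\|u^\eps-u-\chi^\eps\|_{H^1_0}\le C\|b_\eps\chi^\eps\|_{H^{-1}}.
\end{equation}
The factor $b_\eps$ is bounded, and this already gives the error estimate. It also tends weakly to zero, while $\eps^{-d/2}\chi^\eps$ stays close in $L^2$ to a fixed finite dimensional space. Their product therefore tends to zero in $H^{-1}$, however the two factors are correlated. This one observation replaces the estimates of all four remainder terms in \cite{BJ16}. The same finite dimensional approximation reduces the limit of $\eps^{-d/2}\chi^\eps$ to a scalar central limit theorem, which we also prove.

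The individual tools are classical. Energy estimates for approximate solutions, and products of a weakly convergent sequence with a compact one, are standard in homogenization; see \cite{JKO94}. The closest precursor of \eqref{e.idea} is the $L^2$ bound on $u^\eps-u-\chi^\eps$ in \cite[Section 4]{BJ16}, which is used there only for the size of the error. The scalar limit theorem is known under the assumptions of \cite{BJ16} (see \cite{Bal08}, and \cite{Bol82,Bra92} for lattice fields), and our proof of it is Bernstein's block method \cite{Ber27}. What we contribute is the use of the weak--strong argument at the scale of the fluctuations.

Section \ref{s.main} contains the hypotheses and the statements, and Section \ref{s.det} the deterministic estimates. The size of the error is found in Section \ref{s.size} and its limiting law in Section \ref{s.law}. Section \ref{s.further} adapts the proof to long range correlations.

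\section{Assumptions and Main Results}\label{s.main}

\subsection{Assumptions}
Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $D$. The structural hypotheses are those of \cite{BJ16}.
\begin{itemize}
\item[{[A1]}] $q(x,\om)$ is a jointly measurable, stationary and ergodic random field on $(\Omega,\cF,\bP)$.
\item[{[A2]}] $|q|\le M$ and $|f(s)|\le C_0(1+|s|^\gamma)$, where $\gamma>1$, and $\gamma<5$ if $d=3$.
\item[{[A3]}] $f\in C^2(\R)$, and there is $c>0$ such that $\lambda_1+q(x,\om)+f'(s)\ge c$ for all $x,\om,s$.
\end{itemize}
Taking expectations shows that [A2] and [A3] also hold with $\ol q$ in place of $q$.

Put $\nu=q-\ol q$ and $R(x)=\E\,\nu(x)\nu(0)$. For a compact set $K\subset\R^d$, let $\cF_K$ be the $\sigma$-algebra generated by $\{\nu(x):x\in K\}$. The maximal correlation coefficient $\varrho(r)$ is the least number such that
\begin{equation}\label{e.rho}
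|\Cov(Y_1,Y_2)|\le\varrho(r)\sqrt{\Var Y_1\,\Var Y_2}
\end{equation}
whenever $K_1,K_2$ are compact sets at distance at least $r$ and $Y_i$ is real, square integrable and $\cF_{K_i}$-measurable. It is nonincreasing and at most $1$. We assume:
\begin{itemize}
\item[{[S$_0$]}] $\displaystyle\int_0^\infty\varrho(r)\,r^{d-1}\,dr<\infty$.
\end{itemize}
Condition [S] of \cite{BJ16} has $\varrho^{1/2}$ in place of $\varrho$, so it implies [S$_0$]. Since $|R(x)|\le\varrho(|x|)R(0)$ and $\varrho$ is nonincreasing, [S$_0$] gives
\begin{equation}\label{e.decay}
R\in L^1(\R^d),\qquad \varrho(r)\le Cr^{-d}.
\end{equation}
We set $\sigma^2=\int_{\R^d}R(x)\,dx$, which is nonnegative by Lemma \ref{l.var} below.

\medskip
\noindent{\bf Notations.}
The norm and inner product of $L^2(D)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We equip $H^1_0(D)$ with the norm $\|\nabla v\|$ and $H^{-1}(D)$ with the dual norm. Let $(e_k)$ be an orthonormal basis of Dirichlet eigenfunctions, with eigenvalues $\lambda_k\to\infty$. Let $P_n$ be the orthogonal projection onto the span of $e_1,\dots,e_n$, with $P_0=0$. For $w\in L^2$ we have $\|w\|_{H^{-1}}^2=\sum_k\lambda_k^{-1}\langle w,e_k\rangle^2$, and hence
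\begin{equation}\label{e.split}
\|w\|_{H^{-1}}\le\lambda_1^{-1/2}\|P_nw\|+\lambda_n^{-1/2}\|w\|,\qquad n\ge1.
\end{equation}
Unless we say otherwise, constants $C$ depend only on $D,M,c,f,\varrho$ and $\|g\|$. They never depend on $\eps\in(0,1)$, $\om$ or $n$.

\subsection{Main results}
The following statements contain Theorems 2.1 and 2.2 of \cite{BJ16}.

\begin{theorem}\label{t.size}
Let $d=2,3$, let $D$ be a bounded $C^2$ domain and let $g\in L^2(D)$. Assume {\upshape[A1]--[A3]} and {\upshape[S$_0$]}. Then the solutions of \eqref{e.rpde} and \eqref{e.hpde} satisfy
\[
\E\|u^\eps-u\|^2\le C\eps^d.
\]
\end{theorem}

\begin{theorem}\label{t.law}
Under the same assumptions, let $G_u$ be the Dirichlet Green's function of $\cL_u$ and let $W$ be the standard $d$-parameter Wiener process. Then, as $\eps\to0$,
\begin{equation}\label{e.law}
\frac{u^\eps-u}{\eps^{d/2}}\ \xrightarrow{\mathrm{distribution}}\ X:=\sigma\int_DG_u(\cdot,y)u(y)\,dW(y)\qquad\text{in }L^2(D).
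\end{equation}
Moreover, $\eps^{-d/2}\,\E\|u^\eps-u-\chi^\eps\|_{H^1_0}\to0$.
\end{theorem}

\begin{remark}
We show below that $u$ is bounded, that $G_u\in L^2(D\times D)$ and that $\cG_u$ is self-adjoint. Thus $X$ is a centered Gaussian element of $L^2(D)$, and
\begin{equation}\label{e.X}
\langle X,\varphi\rangle=\sigma\int_Du\,\cG_u\varphi\,dW\sim\mathcal N\big(0,\sigma^2\|u\,\cG_u\varphi\|^2\big),\qquad\varphi\in L^2(D).
\end{equation}
\end{remark}

\section{Stability and Deterministic Estimates}\label{s.det}

We use one fact from elliptic regularity. If $v\in H^1_0(D)$ and $\Delta v\in L^2(D)$, then $v\in H^2(D)$ by \cite[Theorem 8.12]{GT}, and the Sobolev embedding in dimension $d\le3$ gives
\begin{equation}\label{e.reg}
v\in C(\ol D),\qquad\|v\|_{L^\infty}\le C\|\Delta v\|.
\end{equation}
In particular, each $e_k$ is bounded.

\subsection{Well-posedness and stability}
For $p=\ol q$ or $p=q_\eps(\cdot,\om)$, write $\cA_pw=-\Delta w+pw+f(w)$.

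\begin{lemma}\label{l.stab}
The equation $\cA_pv=g$ has a unique solution $v\in H^1_0$, and
\begin{equation}\label{e.stab}
\|v-w\|_{H^1_0}\le C\|\cA_pw-g\|_{H^{-1}}\qquad\text{for every }w\in H^1_0.
\end{equation}
\end{lemma}

\begin{proof}
By [A2] and the embedding $H^1_0\subset L^{\gamma+1}$, the map $\cA_p:H^1_0\to H^{-1}$ is continuous. Let $v,w\in H^1_0$ and $z=v-w$. By [A3] and the Poincar\'e inequality,
\begin{equation}\label{e.mono}
\langle\cA_pv-\cA_pw,z\rangle\ge\|\nabla z\|^2+(c-\lambda_1)\|z\|^2\ge\min\{1,c/\lambda_1\}\,\|\nabla z\|^2.
\end{equation}
A continuous, strongly monotone map from a real separable Hilbert space to its dual is bijective (the Browder--Minty theorem, \cite[Theorem 26.A]{Zei90}). Taking for $v$ the solution in \eqref{e.mono} gives \eqref{e.stab}.
\end{proof}

The choice $w=0$ gives $\|v\|_{H^1_0}\le C$. If $v'$ is the solution for another potential $p'$, the choice $w=v'$ gives $\|v-v'\|_{H^1_0}\le C\|p-p'\|\,\|v'\|_{L^4}\le C\|p-p'\|$. So $u^\eps$ is a measurable function of $\om$.

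\subsection{The homogenized solution and the linearized operator}
The next lemma is the usual comparison argument for an absorption term.

\begin{lemma}\label{l.u}
The homogenized solution satisfies $\|u\|_{L^\infty}\le C$.
\end{lemma}

\begin{proof}
By [A3], the function $a(s)=f(s)-f(0)+(\lambda_1+\ol q)s$ has the sign of $s$. Equation \eqref{e.hpde} reads $-\Delta u+a(u)=h$, where $h=g-f(0)+\lambda_1u$ and $\|h\|\le C$. Let $v\in H^1_0$ solve $-\Delta v=|h|$. Then $0\le v\le C$, by the weak maximum principle and \eqref{e.reg}. For either sign, test the two equations with $z=(\pm u-v)_+\in H^1_0$. Since $\pm u>0$ wherever $z>0$,
\[
\|\nabla z\|^2=\int_D\big(\pm h-|h|\mp a(u)\big)z\,dx\le0.
\]
Hence $z=0$ for both signs, that is, $|u|\le v$.
\end{proof}

\begin{lemma}\label{l.G}
The operator $\cL_u:H^1_0\to H^{-1}$ is invertible. Its inverse $\cG_u$ is self-adjoint on $L^2$, it has a kernel $G_u\in L^2(D\times D)$, and
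\begin{equation}\label{e.G}
\|\cG_uh\|_{L^\infty}\le C\|h\|\quad\text{for }h\in L^2,\qquad\qquad\sum_{k\ge1}\|\cG_ue_k\|^2\le C.
\end{equation}
\end{lemma}

\begin{proof}
The potential $V=\ol q+f'(u)$ is bounded by Lemma \ref{l.u}, and $V\ge c-\lambda_1$. The symmetric form of $\cL_u$ is therefore bounded, and it is coercive as in \eqref{e.mono}. By the Lax--Milgram theorem, $\cG_u$ exists and is bounded and self-adjoint on $L^2$. Applying \eqref{e.reg} to $-\Delta\cG_uh=h-V\cG_uh$ shows that $\cG_u$ is bounded from $L^2$ to $C(\ol D)$. By the Riesz representation theorem, $\cG_uh(x)=\langle G_u(x,\cdot),h\rangle$ with $\|G_u(x,\cdot)\|\le C$ for each $x$. Parseval's identity gives $\sum_k|\cG_ue_k(x)|^2\le C$. Integration over $D$ yields the second bound in \eqref{e.G}, and shows that $G_u=\sum_k(\cG_ue_k)\otimes e_k$ belongs to $L^2(D\times D)$.
\end{proof}

\section{The Size of the Homogenization Error}\label{s.size}

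For deterministic $\phi\in L^2(D)$, extended by zero to $\R^d$, define the centered random variable
\[
S_\eps(\phi)=\eps^{-d/2}\langle\nu_\eps,\phi\rangle.
\]

\begin{lemma}\label{l.var}
We have $\E S_\eps(\phi)^2\le C\|\phi\|^2$, and $\E S_\eps(\phi)^2\to\sigma^2\|\phi\|^2$ as $\eps\to0$.
\end{lemma}

\begin{proof}
A change of variables gives
\[
\E S_\eps(\phi)^2=\int_{\R^d}R(z)\int_{\R^d}\phi(y+\eps z)\phi(y)\,dy\,dz.
\]
The inner integral is at most $\|\phi\|^2$ in absolute value, and it tends to $\|\phi\|^2$. Since $R\in L^1$, both claims follow.
\end{proof}

Let $X^\eps=\eps^{-d/2}\chi^\eps$, with $\chi^\eps$ as in \eqref{e.chi}. By self-adjointness,
\begin{equation}\label{e.pair}
\langle X^\eps,\varphi\rangle=S_\eps(-u\,\cG_u\varphi),\qquad\varphi\in L^2(D).
\end{equation}
Take $\varphi=e_k$, apply Lemmas \ref{l.var} and \ref{l.u}, and sum over $k>n$. We obtain, for all $n\ge0$,
\begin{equation}\label{e.tail}
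\E\|X^\eps-P_nX^\eps\|^2\le C\delta_n^2,\qquad\text{where}\quad\delta_n^2:=\sum_{k>n}\|\cG_ue_k\|^2.
\end{equation}
By \eqref{e.G}, $\delta_n\to0$ and $\delta_0\le C$. In particular,
\begin{equation}\label{e.chisize}
\E\|X^\eps\|^2\le C,\qquad\text{that is,}\qquad\E\|\chi^\eps\|^2\le C\eps^d.
\end{equation}

We now insert $u+\chi^\eps$ into the random equation.

\begin{lemma}\label{l.res}
Let $b_\eps=\nu_\eps+\int_0^1\big(f'(u+t\chi^\eps)-f'(u)\big)\,dt$. For every $\om$,
\begin{equation}\label{e.b}
|b_\eps|\le C,\qquad|b_\eps-\nu_\eps|\le C|\chi^\eps|,
\end{equation}
and
\begin{equation}\label{e.res}
\|u^\eps-u-\chi^\eps\|_{H^1_0}\le C\|b_\eps\chi^\eps\|_{H^{-1}}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.G}, $\|\chi^\eps\|_{L^\infty}\le C\|\nu_\eps u\|\le C$. So $f'$ is evaluated only on a fixed bounded interval, where it is Lipschitz. This proves \eqref{e.b}. Using \eqref{e.hpde} and $\cL_u\chi^\eps=-\nu_\eps u$, we compute
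\[
\cA_{q_\eps}(u+\chi^\eps)-g=\nu_\eps\chi^\eps+f(u+\chi^\eps)-f(u)-f'(u)\chi^\eps=b_\eps\chi^\eps.
\]
Now \eqref{e.res} is \eqref{e.stab} with $w=u+\chi^\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.size}]
By Lemma \ref{l.res}, $\|u^\eps-u\|\le\|\chi^\eps\|+C\|b_\eps\chi^\eps\|\le C\|\chi^\eps\|$. Square this inequality and apply \eqref{e.chisize}.
\end{proof}

\section{The Limiting Distribution of the Homogenization Error}\label{s.law}

\subsection{The remainder}
This is the main step of the proof.

\begin{lemma}\label{l.rem}
As $\eps\to0$, we have $\eps^{-d/2}\,\E\|u^\eps-u-\chi^\eps\|_{H^1_0}\to0$.
\end{lemma}

\begin{proof}
By \eqref{e.res}, it is enough to show that $\E\|b_\eps X^\eps\|_{H^{-1}}\to0$. Fix $n\ge1$. On the range of $P_n$, the map $w\mapsto P_n(b_\eps w)$ has the matrix $(\langle b_\eps,e_je_k\rangle)_{j,k\le n}$, so its norm is at most
\[
B_{n,\eps}:=\Big(\sum_{j,k\le n}\langle b_\eps,e_je_k\rangle^2\Big)^{1/2}.
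\]
Apply \eqref{e.split} to $b_\eps X^\eps$, and in the first term write $X^\eps=P_nX^\eps+(X^\eps-P_nX^\eps)$. Since $|b_\eps|\le C$,
\begin{equation}\label{e.key}
\|b_\eps X^\eps\|_{H^{-1}}\le C\big(B_{n,\eps}\|X^\eps\|+\|X^\eps-P_nX^\eps\|+\lambda_n^{-1/2}\|X^\eps\|\big).
\end{equation}
For deterministic $\phi\in L^2$, Lemma \ref{l.var}, \eqref{e.b} and \eqref{e.chisize} give
\[
\E\langle b_\eps,\phi\rangle^2\le2\eps^d\,\E S_\eps(\phi)^2+C\|\phi\|^2\,\E\|\chi^\eps\|^2\le C\eps^d\|\phi\|^2.
\]
Taking $\phi=e_je_k$ shows that $\E B_{n,\eps}^2\to0$ as $\eps\to0$. Take expectations in \eqref{e.key} and use the Cauchy--Schwarz inequality, \eqref{e.tail} and \eqref{e.chisize}:
\[
\limsup_{\eps\to0}\E\|b_\eps X^\eps\|_{H^{-1}}\le C\big(\delta_n+\lambda_n^{-1/2}\big).
\]
The right side tends to zero as $n\to\infty$.
\end{proof}

\subsection{A central limit theorem for oscillatory integrals}
Up to now, mixing has entered only through $R\in L^1$. The full condition is used in the next lemma.

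\begin{lemma}\label{l.clt}
If $\phi\in L^\infty(D)$, then $S_\eps(\phi)$ converges in distribution to $\mathcal N(0,\sigma^2\|\phi\|^2)$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Fix $t\in\R$. In this proof, constants may depend on $\phi$ and $t$.

\emph{Blocks.} Put $\ell=\eps^{3/5}$ and $m=\eps^{2/3}<\ell$. Tile $\R^d$ by cubes of side $\ell$. The number of these cubes that meet $D$ is $N\le C\ell^{-d}$. Let $Q_1,\dots,Q_N$ be the closed cubes with the same centers and side $\ell-m$. They are at distance at least $m$ from one another, and they cover $D$ up to a set of measure at most $Cm/\ell$. Set
\[
Y_k=S_\eps(\phi\mathbf 1_{Q_k}),\qquad T_k=Y_1+\dots+Y_k=S_\eps(\phi\mathbf 1_{Q_1\cup\dots\cup Q_k}).
\]
We have $|Y_k|\le C\eps^{-d/2}\ell^d=C\eps^{d/10}$, and Lemma \ref{l.var} gives
\[
\E Y_k^2\le C\ell^d,\qquad\E T_k^2\le C,\qquad\E\big(S_\eps(\phi)-T_N\big)^2\le Cm/\ell\to0.
\]
It therefore suffices to find the limit law of $T_N$, and we know that $\E T_N^2\to\sigma^2\|\phi\|^2$.

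\emph{Decoupling.} The variables $T_{k-1}$ and $Y_k$ are integrals of $\nu$ over two compact sets at distance at least $m/\eps=\eps^{-1/3}$.\footnote{Such an integral over $K$ agrees almost surely with an $\cF_K$-measurable variable. Indeed, by Fubini's theorem it is orthogonal in $L^2(\Omega)$ to every variable orthogonal to $\{\nu(x):x\in K\}$, so it lies in the closed span of this family.} Let $F(s)=s$ or $F(s)=e^{its}$. Since $F$ is Lipschitz, the real and imaginary parts of $F(Y)$ have variance at most $C\,\E Y^2$ for any real random variable $Y$. Applying \eqref{e.rho} to these parts, and then \eqref{e.decay}, we get
\begin{equation}\label{e.dec}
\sum_{k=2}^N\big|\E[F(T_{k-1})F(Y_k)]-\E F(T_{k-1})\,\E F(Y_k)\big|\le CN\varrho(\eps^{-1/3})\ell^{d/2}\le C\eps^{d/3}\ell^{-d/2}=C\eps^{d/30}.
\end{equation}
With $F(s)=s$, this shows that $\E T_N^2-\sum_k\E Y_k^2\to0$, so that $\sum_k\E Y_k^2\to\sigma^2\|\phi\|^2$. With $F(s)=e^{its}$, it shows by telescoping that $\E e^{itT_N}-\prod_k\E e^{itY_k}\to0$.

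\emph{The product.} Since $\E Y_k=0$ and $|Y_k|\le C\eps^{d/10}$, Taylor's formula gives
\[
\big|\E e^{itY_k}-e^{-t^2\E Y_k^2/2}\big|\le C\eps^{d/10}\,\E Y_k^2.
\]
Both numbers on the left have modulus at most one, so
\[
\Big|\prod_k\E e^{itY_k}-e^{-t^2\sum_k\E Y_k^2/2}\Big|\le C\eps^{d/10}\sum_k\E Y_k^2\to0.
\]
Hence $\E e^{itT_N}\to e^{-t^2\sigma^2\|\phi\|^2/2}$, and L\'evy's continuity theorem applies.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t.law}]
The last assertion is Lemma \ref{l.rem}. For each $\varphi\in L^2$, the function $u\,\cG_u\varphi$ is bounded. So \eqref{e.pair}, Lemma \ref{l.clt} and \eqref{e.X} show that $\langle X^\eps,\varphi\rangle\to\langle X,\varphi\rangle$ in distribution. By the Cram\'er--Wold device, $P_nX^\eps\to P_nX$ in distribution for every $n$. Also, \eqref{e.X} gives $\E\|X-P_nX\|^2\le C\delta_n^2$.

Let $Z^\eps=\eps^{-d/2}(u^\eps-u)$, and let $F:L^2(D)\to\R$ be bounded and $1$-Lipschitz. By the last bound and \eqref{e.tail},
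\[
|\E F(Z^\eps)-\E F(X)|\le\E\|Z^\eps-X^\eps\|+|\E F(P_nX^\eps)-\E F(P_nX)|+C\delta_n.
\]
As $\eps\to0$, the first term on the right vanishes by Lemma \ref{l.rem}, and the second by the preceding paragraph. Letting $n\to\infty$ gives $\E F(Z^\eps)\to\E F(X)$. Convergence for all such $F$ is equivalent to \eqref{e.law}.
\end{proof}

\section{Further Discussions}\label{s.further}

\subsection{Long range correlations}
Apart from [A2] and [A3], the proofs used only two properties of $\nu$: the bound $\E S_\eps(\phi)^2\le C\|\phi\|^2$ and a Gaussian limit for $S_\eps(\phi)$. The value of the normalizing exponent played no other role. This also yields the long range results stated in \cite[Section 6.1]{BJ16}, without the condition imposed there on the Fourier transform of $\Phi$.

Let $\frakg$ be a jointly measurable, centered, stationary Gaussian field of unit variance. Suppose that its covariance satisfies $R_\frakg(x)\sim\kappa_\frakg|x|^{-\alpha}$ at infinity, where $\kappa_\frakg>0$ and $0<\alpha<d$. Let $\nu=\Phi(\frakg)$, with $\Phi$ bounded, measurable and such that $\E\Phi(\frakg(0))=0$. Put $V_1=\E[\frakg(0)\Phi(\frakg(0))]$. Constants now depend on $\Phi$ and $R_\frakg$ instead of $\varrho$.

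\begin{theorem}
Let $d$, $D$ and $g$ be as in Theorem \ref{t.size}, and assume {\upshape[A1]--[A3]} with $\nu$ as above. Then $\E\|u^\eps-u\|^2\le C\eps^\alpha$. Moreover, $\eps^{-\alpha/2}(u^\eps-u)$ converges in distribution in $L^2(D)$ to the centered Gaussian element $X$ such that $\Var\langle X,\varphi\rangle=\Sigma(u\,\cG_u\varphi)$, where
\[
\Sigma(\phi)=\kappa_\frakg V_1^2\int_{D\times D}\frac{\phi(y)\phi(z)}{|y-z|^\alpha}\,dy\,dz.
\]
\end{theorem}

\begin{proof}
Redefine $S_\eps(\phi)=\eps^{-\alpha/2}\langle\nu_\eps,\phi\rangle$. As in Taqqu's reduction principle \cite{Taq75}, write $\nu=V_1\frakg+\Psi(\frakg)$. The Hermite expansion of $\Psi$ starts at order two or higher. Hence the covariance $R_\Psi$ of $\Psi(\frakg)$ satisfies $|R_\Psi|\le CR_\frakg^2$, and $R=V_1^2R_\frakg+R_\Psi$. The functions $\eps^{-\alpha}R_\frakg(z/\eps)$ and $\eps^{-\alpha}R_\Psi(z/\eps)$ are thus bounded in absolute value by $C|z|^{-\alpha}$. For $z\ne0$, they tend to $\kappa_\frakg|z|^{-\alpha}$ and $0$, respectively.

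Since $|z|^{-\alpha}$ is locally integrable, Young's inequality bounds both $\E S_\eps(\phi)^2$ and $\Sigma(\phi)$ by $C\|\phi\|^2$. By \eqref{e.G}, $X$ therefore exists in $L^2(D)$, and $\E\|X-P_nX\|^2\le C\delta_n^2$. By dominated convergence, the contribution of $\Psi(\frakg)$ to $S_\eps(\phi)$ tends to zero in $L^2(\Omega)$, while that of $V_1\frakg$ is a centered Gaussian variable whose variance tends to $\Sigma(\phi)$. These facts replace Lemmas \ref{l.var} and \ref{l.clt}. The rest of Sections \ref{s.size} and \ref{s.law} applies with $\eps^\alpha$ in place of $\eps^d$.
\end{proof}

\subsection{Scope of the method}
The compactness argument gives no rate of convergence in Theorem \ref{t.law}, and none is asserted in \cite{BJ16}. The restriction $d\le3$ enters through \eqref{e.reg}, which makes the corrector bounded and $\cG_u$ a Hilbert--Schmidt operator. We have not treated the non-separated nonlinearities $f(x/\eps,u,\om)$ that are sketched in \cite[Section 6.2]{BJ16}.

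\end{document}
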